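\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage[intlimits]{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newtheorem{numrmk}[prop]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\lcom}{_{\scriptscriptstyle\bullet}}
\newcommand{\com}{^{\scriptscriptstyle\bullet}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\uS}{\underline{S}^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}

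\title{Periods and Prequantization of Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine which de Rham 3-cocycles of a Lie groupoid are
pseudo-curvatures of $S^1$-central extensions. The criterion is the
integrality of the periods relative to the unit space. It needs no
properness, connectedness or vanishing hypothesis, it allows a
non-Hausdorff space of arrows, and it extends to all degrees. It removes
the cohomological hypothesis from the prequantization theorem of Behrend
and Xu. It also reveals a torsion obstruction missing from that theorem,
which is nonzero already for a circle action on a compact manifold.
We then characterize the Lie algebroid central extensions that integrate
to $S^1$-central extensions of a given $s$-connected Lie groupoid. For a
proper groupoid the condition is the existence of a multiplicative
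integer cohomology class on the space of arrows. Finally we compare these
conditions with the integrability condition of Crainic and Fernandes.
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Weil and Kostant \cite{Kostant, Weil}, a closed 2-form
is the curvature of a circle bundle exactly when its periods are
integers. Behrend and Xu \cite{BX0, BX} posed the corresponding problem
for $S^1$-gerbes over differentiable stacks. A stack is presented by a
Lie groupoid $X_1\toto X_0$ with nerve $X\lcom$, and a gerbe trivialized
over $X_0$ is an $S^1$-central extension $R\to X_1$. A
{\em pseudo-connection} consists of a connection $\theta$ on the bundle
$R$ and a form $B\in\Omega^2(X_0)$. Its {\em pseudo-curvature} is a
3-cocycle
$$\kappa=\eta+\omega+\Omega\in
\Omega^1(X_2)\oplus\Omega^2(X_1)\oplus\Omega^3(X_0)$$
of the de Rham double complex, and it represents the real Dixmier-Douady
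class \cite[\S4.4]{BX}. The prequantization problem is to decide which
cocycles arise in this way.

The prequantization theorem of \cite[\S4.5]{BX} concerns Hausdorff
groupoids with $\check H^2(X\lcom,\Omega^0)=0$. It asserts that $\kappa$
is a pseudo-curvature if $\kappa$ is an integer cocycle and $\Omega$ is
exact. The same assertion is announced without the vanishing hypothesis in
\cite[\S4]{BX0}, and is quoted for proper groupoids in
\cite[\S3.2]{LX}. For $s$-connected groupoids and $\Omega=0$ there is a
different criterion \cite[\S5.4]{BX}, going back to Weinstein and Xu
\cite{WX}. Crainic \cite{Cr04} treats the case $\eta=\Omega=0$ on
$s$-simply connected groupoids, which may be non-Hausdorff.

Our first goal is to solve the problem for every Lie groupoid. We prove
(Theorem~\ref{main}) that {\em $\kappa$ is a pseudo-curvature if and only
if its class lies in the image of}
$$H^3(X\lcom,X_0;\zz)\longrightarrow H^3(X\lcom;\rr).$$
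Only the unit space is required to be Hausdorff and paracompact. When $B$
is prescribed, even this is unnecessary, and the solutions form a torsor
under $H^2(X\lcom,X_0;\rr/\zz)$.

For an integer cocycle with $\Omega$ exact there remains exactly one
obstruction. It lies in $\Ext(K,\zz)$, where $K$ is the kernel of
$H_2(X_0)\to H_2(X\lcom)$. Thus $\check H^2(X\lcom,\Omega^0)$ plays no
role. On the other hand the obstruction can have any finite order, even
for a compact $s$-connected groupoid (Example~\ref{lens}), so the
assertion quoted above is false as stated. It becomes true, with no
vanishing hypothesis, when $H^3(X_0;\zz)$ injects into $H^3(X_0;\rr)$.

The argument applies to any simplicial manifold and to cocycles of any
degree $m+2\geq2$, and we give it in that generality. The cases $m=0$
and $m=1$ are those of bundles and central extensions. It also computes
the Dixmier-Douady class over $\zz$, torsion included
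(Theorem~\ref{DD}).

Our method is to identify extensions with pseudo-connection with
relative differential characters. The idea that holonomy classifies
connections is that of Cheeger and Simons \cite{CS}, and the cochain
model is of the kind used by Hopkins and Singer \cite{HS}. Simplicial
versions of differential cohomology appear in \cite{DHZ, Gomi}. The
closest earlier works are those of Lerman and Malkin \cite{LM}, on circle
bundles over stacks, and of Krepski and Watts \cite{KW}, who classify
gerbes over Lie groupoids by differential cocycles up to stable
isomorphism. Wallbridge \cite{Wall} proves a Weil-Kostant theorem for
higher gerbes on derived stacks. These results concern the stack, as does
our Corollary~\ref{stack}. The relative condition and the torsion
obstruction appear when one asks, as Behrend and Xu do, for an extension
of the given groupoid.

Our second goal is to answer two questions raised in \cite{BX}. On an
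$s$-connected groupoid, a cocycle $\eta+\omega$ induces a central
extension of the Lie algebroid. Behrend and Xu ask when this comes from a
central extension of the groupoid, and they give a sufficient condition.
They also ask how their condition relates to that of Crainic and
Fernandes \cite{CF}. The first question has been answered for connected
Lie groups by Neeb \cite{Neeb}, and for $s$-simply connected groupoids by
Crainic \cite{Cr03, Cr04}; see also Lackman \cite{Lack}.

We consider an arbitrary algebroid 2-cocycle $c$ on an arbitrary
$s$-connected groupoid. Theorem~\ref{integ} classifies its integrations
by holonomy functions on the source fibers. For proper groupoids we turn
this into a topological criterion (Theorem~\ref{proper}): {\em $c$
integrates if and only if the corresponding left invariant fiberwise
2-form extends to a closed form on $X_1$ whose class has an integer lift
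$\xi$ with $\del\xi=0$ in $H^2(X_2;\zz)$.} Examples show that the answer
cannot be found one source fiber at a time, or even locally on the orbit
space. Finally, Theorem~\ref{compare} places prequantization and the
Crainic-Fernandes condition at the two ends of a chain of three
implications, none of which can be reversed in general.

\section{Extensions of simplicial manifolds}

In this section we classify extensions with pseudo-connection by their
holonomy. Manifolds are not assumed Hausdorff or second countable unless
we say so. We write $S^1=\rr/\zz$, and its action on principal bundles,
additively.

\subsection{Chains and forms}

A {\em simplicial manifold} will mean a sequence of manifolds $X_p$,
$p\geq0$, with smooth face maps $d_i$ satisfying the simplicial
identities. Degeneracies are not required. For a Lie groupoid we follow
the conventions of \cite{BX}. The product $xy$ is defined when
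$t(x)=s(y)$. The faces of $x\in X_1$ are $t(x),s(x)$, and those of
$(x,y)\in X_2$ are $y,xy,x$. The unit at $u$ is $1_u=\epsilon(u)$.

Let $(C_q(M),b)$ be the complex of smooth singular chains of $M$ with
integer coefficients. Put
$$C_k(X\lcom)=\bigoplus_{p+q=k}C_q(X_p),\qquad
D=(-1)^pb+\sum_i(-1)^id_{i*}.$$
Unless stated otherwise, homology and cohomology with constant
coefficients refer to this complex. On forms we put
$\del=\sum(-1)^id_i^*$ and $\delta=(-1)^pd+\del$. We regard a form as a
real or an $S^1$-valued cochain by integration. By Stokes' theorem
$\delta$ is then the transpose of $D$, and we use the same letter for all
cochains. A de Rham $k$-cocycle $\kappa$ has a period homomorphism
$\per_\kappa:H_k(X\lcom)\to\rr$. It is an {\em integer cocycle} if
$\per_\kappa$ takes values in $\zz$. By the universal coefficient
theorem, this says that its class comes from $H^k(X\lcom;\zz)$.

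Fix $m\geq0$, and let $X_{<m}$ be obtained from $X\lcom$ by replacing
$X_p$ with the empty set for $p\geq m$. Thus $X_{<0}=\emptyset$ and
$X_{<1}=X_0$. The groups of the pair $(X\lcom,X_{<m})$ are computed by
$\bar C=C(X\lcom)/C(X_{<m})$. Note that
$$\bar C_m=C_0(X_m),\qquad \bar C_{m+1}=C_1(X_m)\oplus C_0(X_{m+1}).$$

\subsection{$S^1$-extensions and pseudo-connections}

For a principal $S^1$-bundle $R\to X_m$, let $\del R$ be the alternating
tensor product of the bundles $d_i^*R$ over $X_{m+1}$. A section $\tau$
or a connection $\theta$ of $R$ induces a section $\del\tau$ or a
connection $\del\theta$ of $\del R$. The bundle $\del\del R$ has a
canonical section. It equals $\del\del\tau$ for every $\tau$, and it is
parallel for every $\del\del\theta$. The curvature $F_\theta$ is defined
by $d\theta=\pi^*F_\theta$, where $\pi$ is the bundle projection.

\begin{defn}
An {\bf $S^1$-extension of level $m$} of $X\lcom$ is a principal
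$S^1$-bundle $R\to X_m$ with a smooth section $\sigma$ of $\del R$, such
that $\del\sigma$ is the canonical section. A {\bf pseudo-connection}
$\theta+B$ consists of a connection $\theta$ on $R$ and an element
$B\in\bigoplus_{p<m}\Omega^{m+1-p}(X_p)$. Its {\bf pseudo-curvature} is
\begin{equation}\label{curv}
\kappa=\sigma^*\del\theta+(-1)^mF_\theta+\delta B .
\end{equation}
\end{defn}

Since $d\sigma^*\del\theta=\del F_\theta$ and
$\del(\sigma^*\del\theta)=0$, this is a de Rham $(m+2)$-cocycle. It has no
component in $\Omega^0(X_{m+2})$. We call a cocycle with this property
{\em admissible}.

Suppose that $X\lcom$ is the nerve of a Lie groupoid. For $m=0$ the
section $\sigma$ is an action of the groupoid on $R$. For $m=1$ it is a
smooth product on $R$, covering that of $X_1$ and $S^1$-equivariant in
each factor, and the condition on $\del\sigma$ is associativity. Such a
product makes $R$ a Lie groupoid. Indeed, $e\mapsto ee-e$ is an
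equivariant map from the fiber over $1_u$ to $S^1$, so this fiber contains
a unique idempotent $e_u$, which depends smoothly on $u$. Multiplication
by $e_u$ is an idempotent translation of each fiber on which it is
defined, hence the identity. The inverse of a point $\tilde x$ over $x$ is
the unique solution over $x^{-1}$ of $\tilde x\tilde y=e_{s(x)}$.

Thus for $m=0,1$ we recover the bundles, central extensions and
pseudo-curvatures of \cite{BX}. For simplicial line bundles and their
higher analogues see \cite{BM, CMW}.

\subsection{Holonomy}

Let $R\to M$ be an $S^1$-bundle with connection $\theta$, and let $\tau$
be a set-theoretic section, not necessarily continuous. Given a smooth
path $\gamma$ in $M$, choose a smooth lift $\tilde\gamma$, write
$\tilde\gamma(i)=\tau(\gamma(i))+z_i$ for $i=0,1$, and put
$$a_\tau(\gamma)=\int_{\tilde\gamma}\theta-z_1+z_0\in S^1 .$$
This does not depend on the lift. The cochain $a_\tau$ is compatible with
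pullbacks and tensor products, and equals $\tau^*\theta$ if $\tau$ is
smooth. For every function $f:M\to S^1$ we have
\begin{equation}\label{transport}
a_{\tau+f}=a_\tau+b^*f,\qquad b^*a_\tau=F_\theta .
\end{equation}
The second identity follows from the first by pulling back to a 2-simplex
and choosing a smooth section there. The value of $a_\tau$ on a 1-cycle
is independent of $\tau$. We call it the {\em holonomy} of the cycle.

\begin{lem}\label{bundle}
(i) If $a_\tau$ equals a smooth 1-form $\alpha$ as an $S^1$-valued
cochain, then $\tau$ is smooth and $\tau^*\theta=\alpha$.

(ii) If $F\in\Omega^2(M)$ is closed and $a\in C^1(M;\rr/\zz)$ satisfies
$b^*a=F$, then there are $R$, $\theta$, $\tau$ with $F_\theta=F$ and
$a_\tau=a$.
\end{lem}
\begin{pf}
Suppose that a function $f:M\to S^1$ satisfies $b^*f=\beta$ for a smooth
1-form $\beta$. Integrating along rays in a chart shows that $f$ is
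smooth, and differentiating along paths gives $df=\beta$. For (i), apply
this to the difference between $\tau$ and a smooth local section.

For (ii), cover $M$ by coordinate balls $U_i$ and write $F=d\alpha_i$ on
$U_i$. Then $a-\alpha_i$ is a cocycle on $U_i$, so $a-\alpha_i=b^*f_i$ for
some function $f_i:U_i\to S^1$. By the first paragraph, $f_j-f_i$ is
smooth on $U_i\cap U_j$ with differential $\alpha_i-\alpha_j$. Hence the
fiber coordinates $w_i=z+f_i(x)$ make the set $R=\{(x,z)\}=M\times S^1$ a
smooth bundle, and the forms $dw_i+\alpha_i$ glue to a connection with
curvature $F$. The section $\tau(x)=(x,0)$ has
$a_\tau=\alpha_i+b^*f_i=a$ on paths in $U_i$. So $a_\tau-a$ is a cocycle
that vanishes on small paths, and by subdivision it vanishes on all
paths.
\end{pf}

\begin{defn}
Let $\eta+\omega\in\Omega^1(X_{m+1})\oplus\Omega^2(X_m)$ be a de Rham
cocycle. A {\bf relative character} with curvature $\eta+\omega$ is a
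homomorphism $h$ from the $(m+1)$-cycles of $\bar C$ to $S^1$ such that
$h(D\zeta)=\int_\zeta(\eta+\omega)$ modulo $\zz$, for all
$\zeta\in\bar C_{m+2}$.
\end{defn}

\begin{prop}\label{char}
Isomorphism classes of triples $(R,\sigma,\theta)$ such that $\theta+0$
has pseudo-curvature $\eta+\omega$ are in canonical bijection with
relative characters with curvature $\eta+\omega$.
\end{prop}
\begin{pf}
As $S^1$ is divisible, a character extends to $\bar C_{m+1}$, and two
extensions differ by $\delta f$ for a function $f:X_m\to S^1$. Write an
extension as
$$h=a+(-1)^{m+1}g,\qquad a\in C^1(X_m;\rr/\zz),\quad
g\in C^0(X_{m+1};\rr/\zz).$$
With $F=(-1)^m\omega$, the equation $\delta h=\eta+\omega$ reads
\begin{equation}\label{three}
b^*a=F,\qquad \del a+b^*g=\eta,\qquad \del g=0 .
\end{equation}

Given $(R,\sigma,\theta)$, choose a set-theoretic section $\tau$ of $R$,
and put $a=a_\tau$ and $g=\sigma-\del\tau$. Equations (\ref{three})
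follow from (\ref{transport}) and the condition on $\del\sigma$.
Replacing $\tau$ by $\tau+f$ replaces $h$ by $h+(-1)^m\delta f$. So we
obtain a well defined character.

Conversely, let $(a,g)$ solve (\ref{three}). Lemma~\ref{bundle}(ii)
provides $R,\theta,\tau$. The section $\sigma=\del\tau+g$ of $\del R$ has
$a_\sigma=\del a+b^*g=\eta$. By Lemma~\ref{bundle}(i) it is smooth and
$\sigma^*\del\theta=\eta$. Since $\del g=0$, the section $\del\sigma$ is
the canonical one.

Finally, if two triples have the same character, we can choose
$\tau,\tau'$ giving the same pair $(a,g)$. By Lemma~\ref{bundle}(i) the
section $\tau'\otimes\tau^{-1}$ of $R'\otimes R^{-1}$ is smooth and
parallel. It is therefore an isomorphism of bundles with connection, and
it takes $\sigma=\del\tau+g$ to $\sigma'=\del\tau'+g$.
\end{pf}

\subsection{Dixmier-Douady classes}

Let $\uS$ be the sheaf of smooth $S^1$-valued functions. We recall how an
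extension defines a sheaf cohomology class. Let $\KK\com$ be a complex of
presheaves on $X\lcom$ whose sheafification resolves $\uS$. A total cocycle
$k^1+k^0\in\KK^1(X_m)\oplus\KK^0(X_{m+1})$ {\em presents} an extension:
the local sections of $R$ are the local primitives of $k^1$, and
$\sigma=(-1)^mk^0$. The class of the cocycle in $H^{m+1}(X\lcom,\uS)$
depends only on this extension. For after mapping to an injective
resolution ${\mathcal I}\com$, an isomorphism of extensions is the
translation by some $j\in{\mathcal I}^0(X_m)$, and the cocycles differ by
$(-1)^m\delta j$.

The exponential sequence $\zz\to\Omega^0\to\uS$ takes this class to a
class $DD(R)$ of degree $m+2$ in the sheaf cohomology of $X\lcom$ with
coefficients in $\zz$. For $m=0,1$ these are the Chern and Dixmier-Douady
classes, with the sign fixed by the convention above.

\begin{them}\label{DD}
Let $\theta+B$ be a pseudo-connection on $(R,\sigma)$ with
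pseudo-curvature $\kappa$. Let $\tilde h\in\Hom(\bar C_{m+1},\rr)$ lift
the character of $(R,\sigma,\theta)$. Then
$\kappa-\delta(B+\tilde h)$ is a $\zz$-valued singular cocycle that
vanishes on $X_{<m}$. The natural map from singular to sheaf cohomology
takes its class to $DD(R)$.
\end{them}
\begin{pf}
By (\ref{curv}) we may assume $B=0$. Choose $\tau$ so that the cochain
$h=a+(-1)^{m+1}g$ of the preceding proof is the reduction of $\tilde h$.
For $\Lambda=\rr$ or $\rr/\zz$, put
$$\KK^q_\Lambda=C^q(\,\cdot\,;\Lambda)\oplus\Omega^{q+1},\qquad
(a,F)\longmapsto(b^*a-F,-dF).$$
On a ball these complexes are exact in positive degrees. Their 0-cocycles
are the pairs $(f,df)$ with $f$ smooth. Hence the exact sequence
$$0\to C\com(\,\cdot\,;\zz)\to\KK\com_\rr\to\KK\com_{\rr/\zz}\to0$$
resolves the exponential sequence.

By (\ref{three}), $k^1=-(a,F)$ and $k^0=(-1)^m(g,\eta)$ form a total
cocycle of $\KK_{\rr/\zz}$. A pair $(f,\alpha)$ is a local primitive of
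$k^1$ exactly when $\tau+f$ is a smooth section with
$(\tau+f)^*\theta=\alpha$. Likewise $(g,\eta)$ corresponds to
$\del\tau+g=\sigma$. So this cocycle presents $(R,\sigma)$. Lift it to
$\KK_\rr$ using $\tilde h$. The total differential of the lift is
$(\eta+\omega-\delta\tilde h,\,0)$, as required.
\end{pf}

Over $\rr$ the term $\delta(B+\tilde h)$ is a coboundary. For $m=1$ and a
Hausdorff groupoid we thus recover the theorem of \cite[\S4.4]{BX}.

\section{Prequantization}

We now determine which admissible cocycles are pseudo-curvatures, and
measure the difference between this condition and integrality.

\subsection{The integrality condition}

Let $j:H_{m+2}(X\lcom)\to H_{m+2}(X\lcom,X_{<m})$ be the natural map.

\begin{them}\label{main}
Let $X\lcom$ be a simplicial manifold and $\kappa$ an admissible de Rham
$(m+2)$-cocycle.

(i) Let $B\in\bigoplus_{p<m}\Omega^{m+1-p}(X_p)$. There is a triple
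$(R,\sigma,\theta)$ such that $\theta+B$ has pseudo-curvature $\kappa$ if
and only if $\kappa-\delta B$ vanishes on $X_{<m}$ and has integer periods
on $H_{m+2}(X\lcom,X_{<m})$. In that case
$H^{m+1}(X\lcom,X_{<m};\rr/\zz)$ acts simply transitively on the
isomorphism classes of such triples.

(ii) Assume that $X_p$ is Hausdorff and paracompact for $p<m$. Then
$\kappa$ is the pseudo-curvature of an $S^1$-extension of level $m$ if and
only if its class lies in the image of
$$H^{m+2}(X\lcom,X_{<m};\zz)\longrightarrow H^{m+2}(X\lcom;\rr).$$
\end{them}
\begin{pf}
(i) By (\ref{curv}), $\theta+B$ has pseudo-curvature $\kappa$ exactly when
$\theta+0$ has pseudo-curvature $\kappa-\delta B$. This forces
$\kappa-\delta B$ to vanish on $X_{<m}$. Assume that it does. By
Proposition~\ref{char} we must find the relative characters with
curvature $\kappa-\delta B$. Their values on boundaries are prescribed,
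and the prescription is consistent exactly when
$\int_\zeta(\kappa-\delta B)\in\zz$ for all relative cycles $\zeta$. It
then extends to all cycles, since $S^1$ is divisible. Two extensions
differ by an arbitrary element of
$\Hom(H_{m+1}(X\lcom,X_{<m}),S^1)=H^{m+1}(X\lcom,X_{<m};\rr/\zz)$.

(ii) By the universal coefficient theorem, the condition says that
$\per_\kappa=\phi\circ j$ for a homomorphism
$\phi:H_{m+2}(X\lcom,X_{<m})\to\zz$. It is necessary, because we may take
for $\phi$ the periods of $\kappa-\delta B$.

Conversely, let $\phi$ be given. The de Rham theorem for the $X_p$ with
$p<m$ identifies the de Rham cohomology of $X_{<m}$ with
$\Hom(H_*(X_{<m}),\rr)$. Since $j$ kills the classes coming from $X_{<m}$,
the restriction of $\kappa$ to $X_{<m}$ has no periods. It therefore has
a primitive $B'$. Let $\phi':H_{m+2}(X\lcom,X_{<m})\to\rr$ be the periods
of $\kappa-\delta B'$. Then $(\phi'-\phi)\circ j=0$. By the exact sequence
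of the pair and the divisibility of $\rr$, there is a homomorphism
$\psi:H_{m+1}(X_{<m})\to\rr$ such that
$$\phi'[\zeta]-\phi[\zeta]=\psi[D\zeta]$$
for all relative cycles $\zeta$. Choose a de Rham $(m+1)$-cocycle $B''$ of
$X_{<m}$ with periods $\psi$, and regard it as a cochain of $X\lcom$. Then
$\delta B''$ vanishes on $X_{<m}$, and
$\int_\zeta\delta B''=\psi[D\zeta]$. Hence $\kappa-\delta(B'+B'')$ vanishes
on $X_{<m}$ and has the integer periods $\phi$. Now apply (i).
\end{pf}

\begin{numrmk}
For $m=0$ the theorem says that every admissible integer 2-cocycle of a
Lie groupoid is the pseudo-curvature of an $S^1$-bundle, and that the
solutions form a torsor under $H^1(X\lcom;\rr/\zz)$. This is announced in
\cite{BX0}, and proved in \cite[\S4.1]{BX} when
$\check H^1(X\lcom,\Omega^0)=0$. Compare also \cite{LM}.
\end{numrmk}

\subsection{The torsion obstruction}

Keep the hypothesis of Theorem~\ref{main}(ii). Let $Q$ be the cokernel of
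$H_{m+2}(X_{<m})\to H_{m+2}(X\lcom)$, and $K$ the kernel of
$H_{m+1}(X_{<m})\to H_{m+1}(X\lcom)$. There is an exact sequence
\begin{equation}\label{QK}
0\to Q\to H_{m+2}(X\lcom,X_{<m})\to K\to0 .
\end{equation}
Let $\kappa$ be an admissible integer cocycle whose restriction to
$X_{<m}$ is exact. For $m=1$ these are the two conditions of Behrend and
Xu. Then $\per_\kappa$ belongs to $\Hom(Q,\zz)$. We denote by
$o(\kappa)\in\Ext(K,\zz)$ its image under the connecting homomorphism of
(\ref{QK}).

\begin{cor}\label{obstruction}
Such a cocycle $\kappa$ is a pseudo-curvature if and only if
$o(\kappa)=0$. Moreover:

(i) if $H^{m+2}(X_{<m};\zz)\to H^{m+2}(X_{<m};\rr)$ is injective, then
$o(\kappa)=0$;

(ii) if $K$ is finitely generated, then $o(\kappa)=0$ if and only if
$$\int_\zeta\kappa-\frac1N\int_w\kappa\in\zz$$
for all $N\geq1$, $\zeta\in C_{m+2}(X\lcom)$ and $w\in C_{m+2}(X_{<m})$
with $ND\zeta=Dw$.
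\end{cor}
\begin{pf}
The class $o(\kappa)$ vanishes exactly when $\per_\kappa$ extends to a
$\zz$-valued homomorphism on the middle term of (\ref{QK}). This is the
condition of Theorem~\ref{main}(ii).

In (i), the kernel of the given map is $\Ext(H_{m+1}(X_{<m}),\zz)$, and
this group surjects onto $\Ext(K,\zz)$.

In (ii), the chains $\zeta$ in question represent the preimage $Q'$ of the
torsion subgroup of $K$. Since $N[\zeta]=j[N\zeta-w]$, the displayed
expression is the unique real extension of $\per_\kappa$ to $Q'$. The
quotient of $H_{m+2}(X\lcom,X_{<m})$ by $Q'$ is free, so $Q'$ is a direct
summand. The claim follows.
\end{pf}

\begin{numex}\label{lens}
Let $N\geq2$, and let $q:L=S^3/\zz_N\to S^2$ be the lens space, regarded as
a principal circle bundle. Choose a connection $\alpha$ with
$d\alpha=Nq^*\nu$, where $\nu$ is an area form of total area 1. Put
$X_0=L\times S^1$, with coordinate $v$ on the second factor. Let
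$X_1=X_0\times S^1$ be the transformation groupoid of the action on $L$,
with group coordinate $\varphi$. This groupoid is compact, Hausdorff and
$s$-connected, and $\check H^2(X\lcom,\Omega^0)=0$ by averaging. Consider
$$\omega=\frac1N\,d\varphi\wedge dv\in\Omega^2(X_1).$$
Since $\del\alpha=d\varphi$, we have
$$\delta\Big(\frac1N\,\alpha\wedge dv\Big)=q^*\nu\wedge dv+\omega .$$
The invariant map $X_0\to S^2\times S^1$ induces a chain map
$C(X\lcom)\to C(S^2\times S^1)$, and $q^*\nu\wedge dv$ is the pullback of
a closed form with integer periods. Hence $\omega$ is an integer
3-cocycle, with $\eta=0$ and $\Omega=0$.

Suppose that $k\omega$, with $k\in\zz$, is the pseudo-curvature of
$\theta+B$. Then $dB=0$ and $F_\theta=\del B-k\omega$. As
$H^2(X_0;\rr)=0$, the form $B$ is exact. So the integral of $F_\theta$
over a torus $\{l\}\times S^1\times S^1\subset X_1$ is $\pm k/N$, and $N$
must divide $k$. In particular {\em $\omega$ is not a pseudo-curvature}.
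Since $K\subset H_2(X_0)\cong\zz/N$, the class $o(\omega)$ has order
exactly $N$.
\end{numex}

\begin{numrmk}
The example satisfies all the hypotheses of the prequantization statements
in \cite[\S4.5]{BX}, \cite[\S4]{BX0} and \cite[\S3.2]{LX}. The proof in
\cite{BX} infers from the exactness of $\Omega$ that the gerbe is trivial
over $X_0$. Exactness only gives the vanishing of its real class there.
The theorem of \cite[\S5.4]{BX} is not affected.
\end{numrmk}

\subsection{Differentiable stacks}

The obstruction depends on the presentation, and it disappears on a
sufficiently fine one. Let $X\lcom$ be the nerve of a Lie groupoid, with
stack $\XX$. For $k=0,\ldots,m-1$ in turn, modify it as follows. Cover the
current manifold of $k$-simplices by coordinate balls, with disjoint union
$U$. Take as a new simplex an old one together with a lift to $U$ of each
of its $k$-dimensional faces. This leaves the levels below $k$ unchanged
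and replaces level $k$ by $U$.

The result is a levelwise \'etale map $f:Y\lcom\to X\lcom$ such that $Y_p$
is a disjoint union of balls for $p<m$. For $m=1$ it is the Morita
morphism defined by an open cover of $X_0$.

\begin{cor}\label{stack}
An admissible $(m+2)$-cocycle $\kappa$ of $X\lcom$ is an integer cocycle if
and only if $f^*\kappa$ is the pseudo-curvature of an extension of level
$m$ of $Y\lcom$. In that case, for each primitive $B$ of $f^*\kappa$ on
$Y_{<m}$, the solutions form a torsor under $H^{m+1}(\XX;\rr/\zz)$.
\end{cor}
\begin{pf}
We have $H_k(Y_{<m})=0$ for $k\geq m$, so
$H_k(Y\lcom)=H_k(Y\lcom,Y_{<m})$ for $k\geq m+1$. A cocycle is integer
exactly when its class with coefficients in $\rr/\zz$ vanishes. By
Theorem~\ref{main} it therefore suffices to show that $X\lcom$ and
$Y\lcom$ both compute $H^*(\XX;\rr/\zz)$, compatibly with $f$.

This is cohomological descent \cite[Expos\'e~V, \S7]{SGA4}. By
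construction, any lift to $Y\lcom$ of the boundary of a smooth family of
simplices of $X\lcom$ extends locally to a lift of the family. So in
$Y\lcom$, as in $X\lcom$, the boundary of a simplex over $\XX$ can be
filled locally. Every finite subcomplex can then be coned off locally, one
simplex at a time. Hence the free abelian sheaves on $X\lcom$ and on
$Y\lcom$ both resolve $\zz$ over $\XX$. This proves the claim for sheaf
cohomology. Finally, smooth singular cohomology and sheaf cohomology agree
on every manifold. This is classical for open subsets of $\rr^n$, and
follows in general by comparing the \v Cech spectral sequences of an
atlas.
\end{pf}

\section{Lie algebroid central extensions}

In this section we decide when a central extension of the Lie algebroid
comes from one of the groupoid. Let $X_1\toto X_0$ be an $s$-connected Lie
groupoid. As usual, $X_0$ and the source fibers $X^u=s^{-1}(u)$ are
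Hausdorff and second countable, while $X_1$ need not be Hausdorff. We
identify sections of the Lie algebroid $A$ with left invariant vector
fields, and denote the anchor by $\rho$.

A 2-cocycle $c\in\Gamma(\wedge^2A^*)$ is the same as a left invariant
closed 2-form $c^l$ along the source fibers. It defines the central
extension $A_c=A\oplus\rr$, with bracket
$$[V+f,W+g]=[V,W]+\big(\rho(V)g-\rho(W)f+c(V,W)\big).$$

\begin{defn}
An {\bf integration of $c$} over $X\lcom$ is an $S^1$-central extension
$R$ of $X_1\toto X_0$, together with an isomorphism of extensions of $A$
between the Lie algebroid of $R$ and $A_c$.
\end{defn}

The projection $A_c\to\rr$ extends by left translation to a 1-form along
the source fibers of $R$. In this way such an isomorphism is the same as a
left invariant connection $\vartheta$ on $R\to X_1$, defined along the
source fibers, with curvature $-c^l$.

\subsection{Families of chains}

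The source map need not be locally trivial, so we need a way to move
chains to nearby fibers. Let $u:P\to X_0$ be smooth. A {\em family of
$k$-chains} over $P$ is a finite integer combination of smooth maps
$\gamma:P\times\Delta^k\to X_1$ with $s(\gamma(p,y))=u(p)$. Families form a
complex, and so do their germs at a point of $P$.

\begin{lem}\label{germs}
Evaluation at $p_0\in P$ is a quasi-isomorphism from the complex of germs
of families at $p_0$ to $C(X^{u(p_0)})$.
\end{lem}
\begin{pf}
For an open set $O\subset X^{u(p_0)}$, let $G(O)$ be generated by the germs
$\gamma$ whose value at $p_0$ is a simplex in $O$. We show that
$G(O)\to C(O)$ is a quasi-isomorphism.

Suppose first that $O$ lies in a chart $V\times\rr^n$ in which $s$ is the
projection. Since $\Delta^k$ is compact, the generators are then the germs
along $\{p_0\}\times\Delta^k$ of maps to $\rr^n$ whose value at $p_0$ lies
in $O$. Constant families give a right inverse to evaluation. The prism
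operator of the homotopy $(1-r)\gamma(p,y)+r\gamma(p_0,y)$ shows that it is
a homotopy inverse.

Barycentric subdivision and its standard chain homotopy are given by
composition with affine maps of simplices. They therefore act on germs and
commute with evaluation. So the usual proof gives a Mayer-Vietoris
sequence for $G$, compatible with the one for $C$. By induction and the
five lemma, the claim holds when $O$ is covered by finitely many charts.
The general case follows by taking a direct limit.
\end{pf}

In particular, a family of cycles that bounds at $p_0$ is the boundary of
a family near $p_0$. As the source fibers are connected, every smooth map
$e:P\to X_1$ locally admits a family $w$ of 1-chains with
$bw=e-\epsilon se$.

\subsection{Holonomy functions}

\begin{defn}
A {\bf holonomy function} for $c$ is a homomorphism
$\chi:\bigoplus_uZ_1(X^u)\to S^1$, defined on the 1-cycles of the source
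fibers, such that

(H1) $\chi(bW)=-\int_Wc^l$ for all $W\in C_2(X^u)$;

(H2) $\chi(xz)=\chi(z)$ for all $x\in X_1$ and $z\in Z_1(X^{t(x)})$;

(H3) $p\mapsto\chi(z_p)$ is smooth for every family $z$ of 1-cycles.
\end{defn}

The construction below is a homological form of the path construction in
\cite{Cr04}. For a related use of homology in place of homotopy see
\cite{CoF}.

\begin{them}\label{integ}
Taking the holonomy of $\vartheta$ gives a bijection from isomorphism
classes of integrations of $c$ over $X\lcom$ to holonomy functions for $c$.
\end{them}
\begin{pf}
The holonomy of $\vartheta$ satisfies (H1) by (\ref{transport}), (H2) by
left invariance, and (H3) because parallel transport depends smoothly on
parameters.

Let $\chi$ be a holonomy function. Let $R_\chi$ be the set of triples
$(x,w,a)$, with $w\in C_1(X^{s(x)})$, $bw=x-1_{s(x)}$ and $a\in S^1$,
modulo the relation
\begin{equation}\label{relation}
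[x,w+z,a]=[x,w,a-\chi(z)],\qquad z\in Z_1(X^{s(x)}).
\end{equation}
Local families $w_x$ over open subsets of $X_1$ give sections
$x\mapsto[x,w_x,0]$. Their differences are smooth by (H3), so $R_\chi$ is a
smooth $S^1$-bundle over $X_1$. Put
$$[x,w,a]\,[y,w',a']=[xy,\,w+xw',\,a+a'].$$
This is well defined by (H2), and it is associative and equivariant. It is
smooth by (H3), applied to the families of cycles $w_x+xw'_y-w''_{xy}$. So
$R_\chi$ is an $S^1$-central extension.

Define transport along a path $\gamma$ from $x$ to $x'$ in a source fiber
by
\begin{equation}\label{move}
[x,w,a]\longmapsto[x',w+\gamma,a].
\end{equation}
We claim that this is the parallel transport of a smooth fiberwise
connection. Take a chart $V\times\rr^n$ in which $s$ is the projection.
After shrinking $V$, choose a family joining $1_u$ to $(u,0)$. Add the
segment $[0,y]$ to obtain a family $w_{(u,y)}$. Let $\beta$ be the
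fiberwise primitive of $-c^l$ given by the radial Poincar\'e lemma. It is
smooth and vanishes along rays. If $\gamma$ runs from $(u,y)$ to $(u,y')$
in the chart, then (H1) gives
$$\chi\big([0,y]+\gamma-[0,y']\big)=\int_\gamma\beta .$$
By (\ref{relation}), the transport changes the fiber coordinate $a$ by
$-\int_\gamma\beta$. It is thus the parallel transport of $da+\beta$. A
connection is determined by its parallel transport, so these local forms
glue to a fiberwise connection $\vartheta$ with curvature $-c^l$. By
(\ref{move}) it is left invariant, and by (\ref{relation}) its holonomy is
$\chi$.

Finally, let $(R,\vartheta)$ be any integration with holonomy $\chi$.
Choose a set-theoretic section $\tau$ that agrees with the unit section
over $\epsilon(X_0)$, and define
$$R_\chi\to R,\qquad[x,w,a]\mapsto\tau(x)-a_\tau(w)+a .$$
This respects (\ref{relation}) and is independent of $\tau$. It transports
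the unit of $R$ along $w$ and then adds $a$. Hence it is smooth and
preserves the connections. It is multiplicative because $\vartheta$ is
left invariant.
\end{pf}

\begin{cor}\label{H1zero}
Assume that $H_1(X^u;\zz)=0$ for all $u$. Then $c$ has an integration over
$X\lcom$ if and only if $c^l$ has integer periods on every $X^u$. The
integration is then unique up to isomorphism.
\end{cor}
\begin{pf}
Condition (H1) determines $\chi$, and it is consistent exactly when the
periods are integers. Then (H2) follows from the invariance of $c^l$, and
(H3) from Lemma~\ref{germs}.
\end{pf}

\subsection{Proper groupoids}

Here {\em proper} includes the assumption that $X_1$ is Hausdorff and
second countable. A Haar system multiplied by a cut-off function gives the
following averaging data \cite{Cr03}. There is a smooth family of
probability densities $\mu_u$ on the fibers $t^{-1}(u)$, invariant under
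right translations, such that $t$ is proper on the support of $\mu$.

\begin{them}\label{proper}
Let $X_1\toto X_0$ be proper and $s$-connected. A 2-cocycle $c$ of $A$ has
an integration over $X\lcom$ if and only if there is a class
$\xi\in H^2(X_1;\zz)$ such that

1. $\del\xi=0$ in $H^2(X_2;\zz)$, and

2. the real image of $\xi$ is represented by a closed 2-form whose
restriction to the source fibers is $c^l$.
\end{them}
\begin{pf}
Given an integration, extend $\vartheta$ to a connection $\theta$ by a
partition of unity. Since $\del R$ is trivial, the integer class of
$R^{-1}$, which is represented by $-F_\theta$, has both properties.

Conversely, let $\xi$ be given. By the theorem of Weil and Kostant there is
a bundle $R\to X_1$ of class $-\xi$, with a connection $\theta$ whose
curvature restricts to $-c^l$. Its holonomy $\chi_0$ on the source fibers
satisfies (H1) and (H3). We correct it so that (H2) holds as well.

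Since $\del\xi=0$, the bundle $\del R$ has a smooth section $\sigma$. We do
not require any condition on $\del\sigma$. Put $\eta=\sigma^*\del\theta$.
For $z\in Z_1(X^u)$ and $t(x)=u$, define the real number
$$f(x,z)=\int_{\{x\}\times z}\eta-\int_{\{1_u\}\times z}\eta .$$
Modulo $\zz$, the integral of $\eta$ over a cycle is the holonomy of
$\del\theta$. Hence
\begin{equation}\label{flux}
f(x,z)\equiv\chi_0(z)-\chi_0(xz)\pmod\zz .
\end{equation}
Moreover $f(x,bW)=0$, because $d\eta=\del F_\theta$ and $c^l$ is left
invariant.

Fix $y\in X_1$ and $z\in Z_1(X^{t(y)})$. By (\ref{flux}),
$$f(xy,z)-f(x,yz)-f(y,z)$$
is an integer. It depends continuously on $x$ in the connected manifold
$t^{-1}(s(y))$, and it vanishes at the unit. So it vanishes identically.
Now put
$$g(z)=\int_{t^{-1}(u)}f(x,z)\,d\mu_u(x),\qquad z\in Z_1(X^u).$$
This function is additive, vanishes on boundaries, and is smooth in
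families. By the right invariance of $\mu$,
$$g(z)=\int_{t^{-1}(s(y))}f(xy,z)\,d\mu_{s(y)}(x)=g(yz)+f(y,z).$$
Together with (\ref{flux}), this shows that $\chi_0-g$ is a holonomy
function. Theorem~\ref{integ} completes the proof.
\end{pf}

The next two examples show that the criterion cannot be localized.

\begin{numex}\label{monopole}
Let $X_0=\rr^3\setminus\{0\}$, and let $X_1$ consist of the pairs of points
with the same height $h$. This groupoid is proper. Its source fibers are
planes or punctured planes, so they are connected and have $H_2=0$. Let
$\nu$ be the solid angle form, normalized to have integral 1 over the unit
sphere. Let $c^l$ be the restriction of $\omega=\frac12\del\nu$ to the
source fibers. It is exact on every fiber.

The horizontal unit circles $z_h$ around the vertical axis form a family
of cycles in the fibers over $(1,0,h)$. For $h\neq0$ the circle $z_h$
bounds a horizontal disc, and the integral of $\nu$ over this disc tends to
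$\pm\frac12$ as $h\to0^\pm$. By (H1), a holonomy function would satisfy
$\chi(z_h)\to\mp\frac14$. This contradicts (H3). So $c$ has no integration
over $X\lcom$.
\end{numex}

\begin{numex}\label{hopf}
Consider the principal $T^2$-bundle $X_0=S^3\times S^1\to S^2$, where the
first circle acts by the Hopf action and the second translates the
coordinate $v\in S^1$. Let $X_1=X_0\times T^2$ be the transformation
groupoid, and let $c^l=d\varphi_1\wedge d\varphi_2$. Over a disc in $S^2$,
the groupoid is the product of the disc with the pair groupoid of $T^2$.
There Theorem~\ref{proper} applies, with $\xi=\del e$ for a generator $e$
of $H^2(T^2;\zz)$. So $c$ integrates locally on the orbit space.

Globally, the K\"unneth formula shows that a closed extension $\omega$ of
$c^l$ is cohomologous to
$d\varphi_1\wedge d\varphi_2+dv\wedge(a_1d\varphi_1+a_2d\varphi_2)$ for
some $a_1,a_2\in\rr$. Fix $u\in X_0$, and consider the torus in
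$X_2=X_0\times T^2\times T^2$ formed by the points
$(u,(\varphi_1,0),(0,\varphi_2))$. The integral of $\del\omega$ over it is
$\pm1$. Hence $c$ has no integration over $X\lcom$.
\end{numex}

\subsection{Comparison of the integrability conditions}

Let $\eta+\omega\in\Omega^1(X_2)\oplus\Omega^2(X_1)$ be a de Rham
3-cocycle, so that $\del\eta=0$, $\del\omega=-d\eta$ and $d\omega=0$. We
recall from \cite[\S5.3]{BX} the associated algebroid cocycle. Let $l_x$
denote left translation, and let $j_x(y)=(x,y)$ for $y\in X^{t(x)}$. Define
a 1-form along the source fibers by
$\lambda(V)=\eta(0_x,l_{x^{-1}*}V)$ for $V\in T_xX^{s(x)}$. Let $\eta_0$ be
the pullback of $\eta$ by $u\mapsto(1_u,1_u)$, and put
$i(x)=(x,1_{t(x)})$. Then
\begin{equation}\label{ids}
l_x^*\lambda-\lambda=j_x^*\eta,\qquad i^*\eta=t^*\eta_0,\qquad
\epsilon^*\omega=-d\eta_0 .
\end{equation}
The first identity follows by pulling back $\del\eta=0$ along
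$y\mapsto(x,x',y)$ at $y=1_{t(x')}$, and the second by pulling it back
along $x\mapsto(x,1,1)$. The third is $\del\omega=-d\eta$ on pairs of
units. Since also $l_x^*\omega-\omega=dj_x^*\eta$ on the fibers, the
fiberwise form
$$c^l=\omega-d\lambda$$
is closed and left invariant. The resulting algebroid $A_c$ is the central
extension studied in \cite[\S5.4]{BX}, written with left invariant vector
fields.

\begin{them}\label{compare}
Let $X_1\toto X_0$ be $s$-connected, and consider the following
conditions.

(a) $\eta+\omega$ is the pseudo-curvature of a pseudo-connection
$\theta+0$ on an $S^1$-central extension. Equivalently, it has integer
periods on $H_3(X\lcom,X_0)$.

(b) $c$ has an integration over $X\lcom$.

(c) $\omega$ has integer periods on every source fiber.

(d) $A_c$ is integrable. Equivalently \cite{CF}, its monodromy groups are
locally uniformly discrete.

\noindent Then (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). None of
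these implications can be reversed, even for proper groupoids. If
$H_1(X^u;\zz)=0$ for all $u$, then (a), (b) and (c) are equivalent.
\end{them}
\begin{pf}
The equivalence within (a) is Theorem~\ref{main}(i). If (a) holds, then
$\theta-l_{\tilde x}^*\theta=\pi^*j_x^*\eta$ on the source fibers of $R$.
By (\ref{ids}), $\vartheta=\theta+\pi^*\lambda$ is left invariant. Its
curvature is $-c^l$, which gives (b). If (b) holds, then $-c^l$ is a
curvature form on each fiber, which gives (c).

Assume (c). The universal covers of the source fibers form a Lie groupoid
with the same algebroid $A$ \cite{MM}. The pullback of $c^l$ still has
integer periods. Corollary~\ref{H1zero}, applied to this groupoid,
produces a Lie groupoid with algebroid $A_c$. This gives (d).

In Example~\ref{lens} the algebroid has rank one, so $c=0$. There (b) holds
and (a) fails. In Example~\ref{monopole}, (c) holds and (b) fails. On the
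pair groupoid of $S^2$, take $\omega=\frac12\del\nu$ with $\nu$ of total
area 1. Then (c) fails for $\omega$ but holds for $2\omega$. Rescaling the
summand $\rr$ gives $A_c\cong A_{2c}$, so (d) holds.

It remains to prove that (c) implies (a) when all $H_1(X^u;\zz)$ vanish.
Let $R=R_\chi$ be the extension given by Corollary~\ref{H1zero}. For a map
$\gamma$ defined on $P\times[0,1]$, put
$I_\gamma\beta=\int_0^1\iota_{\del_r}\gamma^*\beta\,dr$, and extend
linearly to families $w$. Then $dI_w+I_wd=(bw)^*$. Given $e:P\to X_1$ and
a family $w$ with $bw=e-\epsilon se$, define a smooth lift of $e$ and a
1-form on $P$ by
$$\tau_w=\Big[e,\,w,\,\int_w\lambda\Big],\qquad
\alpha_w=(se)^*\eta_0-I_w\omega .$$
By (\ref{ids}) we have $d\alpha_w=-e^*\omega$.

By Lemma~\ref{germs}, any other choice is locally $w'=w+bW$ for a family
$W$ of 2-chains. Then (\ref{relation}) and (H1) give
$\tau_{w'}=\tau_w+\int_W\omega$. Since $\omega$ is closed, Cartan's formula
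and Stokes' theorem give
$$d\int_W\omega=-I_{bW}\omega=\alpha_{w'}-\alpha_w .$$
So there is a unique connection $\theta$ on $R$ with
$\tau_w^*\theta=\alpha_w$ for all $(e,w)$. Its curvature is $-\omega$.

Finally we compute $\del\theta$. Let $P$ be a small open subset of $X_2$,
with projections $x$ and $y$. Choose families $w$ and $w'$ for these two
maps, so that $w''=w+xw'$ is a family for $xy$. Let $v=(x,w')$, a family of
1-chains in $X_2$. By (\ref{ids}), $\tau_w\tau_{w'}=\tau_{w''}-I_v\eta$.
The pullback of $\del\theta$ by $(\tau_w,\tau_{w'})$ is therefore
\begin{align*}
\alpha_w+\alpha_{w'}-\alpha_{w''}+dI_v\eta
&=(tx)^*\eta_0-I_{w'}\omega+I_{xw'}\omega+dI_v\eta\\
&=(tx)^*\eta_0-I_v\del\omega+dI_v\eta\\
&=(tx)^*\eta_0+(I_vd+dI_v)\eta\\
&=(tx)^*\eta_0+\eta-(ix)^*\eta .
\end{align*}
By (\ref{ids}) this equals $\eta$. Hence $\theta$ has pseudo-curvature
$\eta+\omega$.
\end{pf}

\begin{numrmk}
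For $\eta=0$ and simply connected source fibers, the last assertion of the
theorem is due to Crainic \cite{Cr04}. The hypotheses of the theorem in
\cite[\S5.4]{BX} imply (a). They are therefore strictly stronger than the
existence of an integration over $X\lcom$, which in turn is strictly
stronger than the Crainic-Fernandes condition.
\end{numrmk}

\end{document}
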